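\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcL}{\mathcal{L}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sl}{SL}
\DeclareMathOperator{\pgl}{PGL}

\newtheorem{thm0}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Differences of intersection points and Zariski tuples]{Differences of intersection points on a cubic and Zariski tuples}
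\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group law of a smooth cubic can detect the embedded topology of a plane curve containing it. Artal, Bannai, Shirane and Tokunaga used this to construct Zariski tuples from a cubic, tangent lines and osculating conics. We give a short proof of their two main theorems. All the tuples are distinguished by one finite group, generated by the differences of the points where the cubic meets the other components, and its topological invariance follows from an argument with winding numbers. The proof uses no branched covers, modular curves or computer calculations, and it produces the tuples on every smooth cubic.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Zariski tuple} is a finite family of curves $\mcC$ in the complex projective plane which have the same combinatorics, while the pairs $(\PP^2,\mcC)$ are pairwise non-homeomorphic. If one component is a smooth cubic, the difference in topology often reflects a difference in the arithmetic of torsion points. This was seen in Artal's pair formed by a cubic and three inflectional tangents \cite{artal}, and later for more inflectional tangents \cite{bgst} and for ordinary tangents \cite{bt}. Artal, Bannai, Shirane and Tokunaga derived general criteria from this phenomenon \cite{pic0,abst}. The aim of this paper is a simpler proof of the two main theorems of \cite{abst}, which we now recall.

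Let $C$ be a smooth cubic and $O$ a flex. We write $[P]$ for a point $P$ regarded as a divisor. A \emph{triangle} $\mcL$ of $C$ consists of the tangent lines at three non-inflectional points $P_1,P_2,P_3$, its \emph{vertices}, such that the tangent at $P_i$ meets $C$ again at $P_{i+1}$ (indices modulo $3$). The class $\bar P_\mcL:=3([P_i]-[O])\in\pic^0(C)$ has order $3$ and depends neither on $i$ nor on $O$. We call an arrangement $C+B$ \emph{transversal} if all its singular points outside $C$ are ordinary nodes.

\begin{thm0}[{\cite[Theorem~1]{abst}}]\label{thm1}
Let $C$ be any smooth cubic.
\begin{enumerate}[label=\rm(\arabic*)]
\item The arrangements $C+\mcL+\mcL'$, with $\mcL,\mcL'$ distinct triangles, fall into three classes:
\begin{enumerate}[label=\rm(\alph*)]
\item $\bar P_{\mcL'}=\bar P_\mcL$;
\item $\bar P_{\mcL'}=2\bar P_\mcL$;
\item $\bar P_\mcL$ and $\bar P_{\mcL'}$ generate $\pic^0(C)[3]$.
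\end{enumerate}
Each class occurs, and any choice of one member from each is a Zariski triple.
\item The transversal arrangements $C+\mcL+L+L'$, with $\mcL$ a triangle and $L,L'$ the tangents at distinct flexes $T,T'$, fall into two classes:
\begin{enumerate}[label=\rm(\alph*)]
\item $\bar P_\mcL=\pm([T]-[T'])$;
\item $\bar P_\mcL\neq\pm([T]-[T'])$.
\end{enumerate}
Each class occurs, and any choice of one member from each is a Zariski pair.
\end{enumerate}
The realization space of each of the five classes, in which the cubic is allowed to vary, is irreducible.
\end{thm0}

A \emph{bi-gon} of $C$, with \emph{vertices} $P\ne P'$, is a pair of conics $Q,Q'$ such that
\[
Q|_C=5[P]+[P'],\qquad Q'|_C=[P]+5[P'].
\]
The classes $I:=3([P]-[O])$ and $I':=3([P']-[O])$ do not depend on $O$.

\begin{thm0}[{\cite[Theorem~2]{abst}}]\label{thm2}
Let $C$ be any smooth cubic.
\begin{enumerate}[label=\rm(\arabic*)]
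\item The transversal arrangements $C+Q+Q'$, with $Q,Q'$ a bi-gon, fall into two classes:
\begin{enumerate}[label=\rm(\alph*)]
\item $4I=4I'=0$;
\item $I$ and $I'$ have order $8$.
\end{enumerate}
Each class occurs, and any choice of one member from each is a Zariski pair.
\item Let $L$ be the tangent at a flex $O$. The transversal arrangements $C+L+Q+Q'$ fall into four classes, according to whether $P,P'$ have order {\rm(a)}~$4$, {\rm(b)}~$8$, {\rm(c)}~$12$ or {\rm(d)}~$24$ in $(C,O)$. Each class occurs, and any choice of one member from each is a Zariski $4$-tuple.
\end{enumerate}
\end{thm0}

In \cite{abst} the curves are distinguished by Shirane's splitting numbers \cite{shirane}. One chooses a decomposition of the arrangement and suitable cyclic covers, computes the splitting numbers using \cite{gs}, follows the meridians under a homeomorphism using \cite{pic0}, and compares the results over all admissible permutations. Irreducibility is deduced from the theory of modular curves. The arrangements of Theorem~\ref{thm1}(2) are constructed for a general cubic, and those of Theorem~\ref{thm2} by a computer calculation on a particular cubic.

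Our observation is that a single group distinguishes all these curves: the subgroup of $\pic^0(C)$ generated by the differences of the points of $C\cap B$. Proposition~\ref{prop:key} describes it in purely topological terms. As it involves no choices, there are no permutations or signs to follow.

The closest earlier invariants are the linking invariant of Guerville-Ball\'e and Meilhan \cite{gm} and its variant in \cite{gs}. They come from the same inclusion $C\setminus B\subset\PP^2\setminus B$ that we use. The relation between torsion classes and roots of functions on $C$ also underlies \cite{shirane,gs}, and a related subgroup of $\pic^0(C)$, attached to a decomposition of $B$, is shown to be invariant in \cite{pic0}. Our group is the analogue of the cuspidal divisor class group of a modular curve \cite{kl}. The normal forms in \S\ref{sec:irr} follow the case analysis of \cite[\S5]{abst}, but we only need the upper half plane to exploit them. No result of these works is used in our proofs. We do not reprove the general criterion for maximal flexes or the computations of fundamental groups in \cite{abst}, since Theorems~\ref{thm1} and~\ref{thm2} do not require them.

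In \S\ref{sec:wind} we prove that the group is a topological invariant, and in \S\ref{sec:cubic} we compute it. In \S\ref{sec:ex} we construct the arrangements on every smooth cubic. Irreducibility is proved in \S\ref{sec:irr}.

\section{Torsion divisors and winding numbers}\label{sec:wind}

Let $C$ be a smooth plane curve. Let $B$ be a plane curve not containing $C$, with irreducible components $B_j=\{F_j=0\}$ of degrees $d_j$. Put
\[
S:=C\cap B,\qquad U:=\PP^2\setminus B,\qquad C^\circ:=C\setminus S\subset U .
\]

\begin{defin}
Let $\Div^0_S$ be the group of divisors of degree zero on $C$ supported on $S$. We denote its image in $\pic^0(C)$ by $G(C,B)$.
\end{defin}

We shall assume the following condition:
\begin{equation}\label{star}
\text{each $P\in S$ satisfies $n[P]=\textstyle\sum_j a_jB_j|_C$ for some integers $n>0$ and $a_j$.}\tag{$*$}
\end{equation}

Homology and cohomology have integer coefficients. We use three standard facts.
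\begin{enumerate}[label=\rm(\roman*)]
\item For a connected manifold $X$, the group $H^1(X)=\operatorname{Hom}(H_1(X),\ZZ)$ is torsion free. The winding numbers of a continuous map $f\colon X\to\CC^*$ define a class $\wind(f)\in H^1(X)$, and $f$ has a continuous $n$-th root if and only if this class is divisible by $n$.
\item The group $H_1(U)$ is generated by the meridians $\mu_j$ of the $B_j$, with the single relation $\sum d_j\mu_j=0$ \cite[Ch.~4, Proposition~1.3]{dimca}. Hence $H^1(U)$ consists of the classes $\wind(\Phi)$, where $\Phi=\prod F_j^{a_j}$ and $\sum a_jd_j=0$.
\item Evaluation on small loops around the points of $S$ gives an exact sequence
\[
0\longrightarrow H^1(C)\longrightarrow H^1(C^\circ)\xrightarrow{\ \res\ }\Div^0_S\longrightarrow0 .
\]
If $f$ is a rational function on $C$ with zeros and poles in $S$, then $\res\wind(f)=\dv f$.
\end{enumerate}

\begin{prop}\label{prop:key}
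Let $M\subset H^1(C^\circ)$ be the subgroup of classes having a positive multiple that extends to $U$. If \eqref{star} holds, then
\[
G(C,B)\cong H^1(C^\circ)\big/\big(H^1(C)+M\big).
\]
\end{prop}

\begin{proof}
By (iii), it suffices to show that $\res(M)$ is the group of principal divisors in $\Div^0_S$.

Let $\xi\in M$. By (ii), $n\xi=\wind(\Phi|_{C^\circ})$ for some $n>0$ and some $\Phi$. By (i), $\Phi|_{C^\circ}=f^n$ with $f$ continuous, and $\xi=\wind(f)$. Being a root of a rational function, $f$ is holomorphic on $C^\circ$ and meromorphic on $C$. So $\res\xi=\dv f$ is principal.

Conversely, let $\dv f\in\Div^0_S$. By \eqref{star}, $n\dv f=\sum a_jB_j|_C$ for some integers $n>0$ and $a_j$, and taking degrees gives $\sum a_jd_j=0$. Then $\Phi=\prod F_j^{a_j}$ restricts on $C$ to a constant multiple of $f^n$. Hence $\wind(f)\in M$.
\end{proof}

\begin{cor}\label{cor:inv}
Let $C+B$ and $C'+B'$ satisfy \eqref{star}, where $C,C'$ are smooth cubics and $B,B'$ are unions of lines and conics. If $(\PP^2,C\cup B)$ and $(\PP^2,C'\cup B')$ are homeomorphic, then $G(C,B)\cong G(C',B')$.
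\end{cor}

\begin{proof}
All the components are smooth, so the singular points of $C\cup B$ are the points where it is not a topological surface. The irreducible components are the closures of the connected components of what remains. They are therefore preserved by a homeomorphism. The cubic is the only torus among them, so $C$ is sent to $C'$ and $B$ to $B'$. The quotient in Proposition~\ref{prop:key} depends only on the continuous inclusions $C\supset C^\circ\subset U$.
\end{proof}

\section{Torsion divisors of cubics and embedded topology}\label{sec:cubic}

From now on $C$ is a smooth cubic. We choose a flex $O$ as zero and identify $C$ with $\pic^0(C)$ by $P\mapsto[P]-[O]$. The flexes form the $3$-torsion subgroup $C[3]$. An effective divisor of degree $3m$ is cut out by a curve of degree $m$ if and only if its points add up to zero. An isomorphism of plane cubics that sends a flex to a flex preserves the class of line sections, so it extends to a projective transformation.

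The tangent at $P$ meets $C$ again at $-2P$. Hence the vertices of a triangle form a set
\[
\Delta(P):=\{P,-2P,4P\}=P+\langle 3P\rangle
\]
with $P$ of order $9$, and $\bar P_\mcL=3P$. Distinct triangles have no common vertex. There are $24$ triangles, three for each non-zero element of $C[3]$.

The vertices of a bi-gon satisfy $P'=-5P$ and $P=-5P'$, with $P\ne P'$. This means that $24P=0$ and $6P\neq0$. So the bi-gons correspond to the pairs $\{P,-5P\}$ with $P$ of order $4$, $8$, $12$ or $24$, and the two vertices have the same order. The conics are smooth, since otherwise one of their lines would cut out $3[P]$ or $3[P']$. At each vertex exactly one of them is tangent to $C$, so they meet transversally there.

This shows that the classes listed in Theorems~\ref{thm1} and~\ref{thm2} are exhaustive.

\begin{prop}\label{prop:groups}
The arrangements in Theorems~\ref{thm1} and~\ref{thm2} satisfy \eqref{star}, and their groups $G=G(C,B)$ are as follows.
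\[
\begin{array}{l|cccc}
&\mathrm{(a)}&\mathrm{(b)}&\mathrm{(c)}&\mathrm{(d)}\\\hline
\text{\rm Theorem \ref{thm1}(1)}&\ZZ/3\times\ZZ/3&\ZZ/9&\ZZ/9\times\ZZ/3&\\
\text{\rm Theorem \ref{thm1}(2)}&\ZZ/9&\ZZ/9\times\ZZ/3&&\\
\text{\rm Theorem \ref{thm2}(1)}&\ZZ/2&\ZZ/4&&\\
\text{\rm Theorem \ref{thm2}(2)}&\ZZ/4&\ZZ/8&\ZZ/12&\ZZ/24
\end{array}
\]
In particular, members of different classes in the same row have different embedded topology.
\end{prop}

\begin{proof}
The tangent at a flex $T$ cuts out $3[T]$. If $L_1,L_2,L_3$ are the tangents at the vertices $P,-2P,4P$ of a triangle, then $(4L_1-2L_2+L_3)|_C=9[P]$. For a bi-gon, $(5Q-Q')|_C=24[P]$. This proves \eqref{star}.

For two triangles with vertices $\Delta(P)$ and $\Delta(P')$ we have $G=\langle P-P',3P\rangle$. In case (a), $P-P'$ lies in $C[3]\setminus\langle3P\rangle$, so $G=C[3]$. In case (b), $3(P-P')=-3P$, so $G$ is cyclic of order $9$. In case (c), $(P-P',P)$ is a basis of $C[9]$.

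In Theorem~\ref{thm1}(2) take $O=T$. Then $G=\langle P,T'\rangle$, and $T'\in\langle P\rangle$ exactly in case~(a).

In Theorem~\ref{thm2}(1), $G$ is generated by $P-P'=6P=2I\ne0$. In Theorem~\ref{thm2}(2), $G=\langle P,P'\rangle=\langle P\rangle$.

The last assertion follows from Corollary~\ref{cor:inv}.
\end{proof}

Transversal arrangements in the same row have the same combinatorics. Indeed, their singular points on $C$ are prescribed. At a flex there are two smooth branches with intersection number $3$. At a vertex there are three smooth branches, with pairwise intersection numbers $2,1,1$ for a triangle and $5,1,1$ for a bi-gon. The number of remaining nodes on each pair of components is then given by B\'ezout's theorem. So to obtain the Zariski tuples it is enough to find a transversal member of each class.

\section{Examples}\label{sec:ex}

\subsection{Cubics and triangles}

\begin{prop}\label{prop:tri}
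On every smooth cubic, each class of Theorem~\ref{thm1} has a transversal member. All the arrangements of Theorem~\ref{thm1}{\rm(1)} are transversal.
\end{prop}

\begin{proof}
Two sides of a triangle meet on $C$, so a point outside $C$ lies on at most one side. Thus two triangles always give a transversal arrangement. The three classes in (1) occur because each non-zero element of $C[3]$ belongs to three triangles.

In (2), transversality fails only when a side of $\mcL$ passes through $L\cap L'$. A smooth cubic has class $6$, so at most four tangents other than $L,L'$ pass through this point. They exclude at most four triangles. For fixed $T,T'$, six triangles satisfy (a) and eighteen satisfy (b).
\end{proof}

\subsection{Cubics and conics}

\begin{prop}\label{prop:bigon}
Let $C$ be a smooth cubic, $L$ the tangent at a flex $O$, and $r\in\{4,8,12,24\}$. There is a bi-gon with vertices of order $r$ such that $C+L+Q+Q'$ is transversal.
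\end{prop}

This gives the four classes of Theorem~\ref{thm2}(2). Omitting $L$ for $r=4$ and $r=8$ gives the two classes of Theorem~\ref{thm2}(1).

We have to arrange that $Q\cap Q'$ and $L\cap(Q\cup Q')$ have four points each. Let $F,g,g'$ be equations of $C,Q,Q'$. Let $u,v,w$ be equations of the tangents to $C$ at $P$ and $P'$ and of the line $PP'$. Both $F$ and $u^2w$ cut out $5[P]+[P']$ on $Q$, and similarly $F$ and $v^2w$ cut out the same divisor on $Q'$. After scaling $u$ and $v$, there are therefore linear forms $\ell,\ell'$ with
\begin{equation}\label{eq:F}
F=g\ell+u^2w=g'\ell'+v^2w .
\end{equation}
Restricting to $C$, we see that $\ell$ cuts out $2[-2P]+[4P]$. So $\ell$ and $\ell'$ define the tangents at $-2P$ and $-2P'$.

\begin{lem}\label{lem:four}
If $P$ has order $8$ or $24$, then $Q\cap Q'$ has four points.
\end{lem}

\begin{proof}
Since $2(P-P')=12P\ne0$, the forms $\ell,\ell'$ define different lines. On each of the two lines $u=\pm v$, equation \eqref{eq:F} gives $g\ell=g'\ell'$. If $g$ and $g'$ had no common zero on such a line, then $g$ would divide $\ell'$ and $g'$ would divide $\ell$ there. Both $\ell$ and $\ell'$ would then vanish identically on the line, which is impossible. So each of the two lines contains a point of $Q\cap Q'$.

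The line $u=0$ meets $Q$ only at $P$, and $v=0$ meets $Q'$ only at $P'$. Hence $u$ and $v$ have no common zero on $Q\cap Q'$. It follows that the two points just found differ from each other and from $P,P'$.
\end{proof}

For $\tau$ in the upper half plane $\mathfrak h$, let $C_\tau$ be the cubic $\CC/(\pi\ZZ+\pi\tau\ZZ)$, embedded by $(x,y)=(\wp,-\wp'/2)$. It has an equation $y^2=f(x)$ with $f$ monic, and the tangent at the origin is the line at infinity. For real $z\notin\pi\ZZ$ put
\[
Z(z):=\cot z+4\sum_{n\ge1}\frac{q^n}{1-q^n}\sin 2nz,\qquad q=e^{2\pi i\tau}.
\]
We use two classical formulas for the Weierstrass function $\zeta$ \cite[\S23.8, \S23.10]{dlmf}. The Fourier expansion says that $Z(z)=\zeta(z)-cz$ for a constant $c$; in particular $Z'=-\wp-c$. The addition theorem then says that, if $z_1+z_2+z_3=0$, the line cutting out $[z_1]+[z_2]+[z_3]$ has slope $Z(z_1)+Z(z_2)+Z(z_3)$.

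\begin{proof}[Proof of Proposition~\ref{prop:bigon}]
After a projective transformation, $C=C_\tau$ with $O=0$ and $\im\tau\ge\sqrt3/2$. Then $|q|<1/220$, so $\sum n\,|q^n/(1-q^n)|\le|q|/(1-|q|)^3<0.005$. For real $z$ this gives
\begin{equation}\label{eq:est}
|Z(z)-\cot z|<0.02,\qquad |Z'(z)+\csc^2z|<0.04 .
\end{equation}
We claim that $P=\pi/r$ works.

\smallskip\noindent\emph{Step 1: the case $r=4$.}
Translate $x$ and scale $x,y$, keeping $f$ monic, so that $2P=(0,0)$ and $P=(1,s)$. Then $P'=(1,-s)$. The tangent at $P$ is $y=sx$, so $f(x)=s^2x^2+x(x-1)^2$. Computing its slope in the original coordinates gives
\[
s^2=\frac{\big(2Z(\pi/4)-Z(\pi/2)\big)^2}{Z'(\pi/2)-Z'(\pi/4)},
\]
and \eqref{eq:est} yields $|s^2|>1.94^2/1.08>1$. Put
\[
g_\pm:=\big(y\mp s(x-1)\big)^2-(x-1)^2-s^2 .
\]
The identity $y^2-f(x)=xg_\pm-(x-1)(y\mp sx)^2$ shows that $g_+$ and $g_-$ define $Q$ and $Q'$. The conics meet at $P$, at $P'$, and at the two points $y=0$, $(s^2-1)(x-1)^2=s^2$. They meet $L$ at the points of slopes $\pm s\pm1$, which are four distinct numbers.

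\smallskip\noindent\emph{Step 2: the set $Q\cap Q'$ for $r\ge8$.}
Lemma~\ref{lem:four} covers $r=8$ and $r=24$. For $r=12$, translation by the flex $-\pi/3$ is a projective transformation. It sends the vertices $\{\pi/12,-5\pi/12\}$ to $\{\pm\pi/4\}$, so Step~1 applies.

\smallskip\noindent\emph{Step 3: the set $L\cap(Q\cup Q')$ for $r\ge8$.}
Put $z=\pi/r$ and $Z_k=Z(kz)$. The lines $u$, $w$ and $\ell$ have slopes
\[
\lambda=2Z_1-Z_2,\qquad \mu=Z_1+Z_4-Z_5,\qquad \nu=Z_4-2Z_2 .
\]
Restrict \eqref{eq:F} to the points $[1:m:0]$ of $L$, where $F$ is constant. With $p(m)=(m-\lambda)^2(m-\mu)$, we find that $g$ is proportional to $(p(m)-p(\nu))/(m-\nu)$. Solving this quadratic, we see that $Q$ meets $L$ where
\[
2m=\gamma\pm\sqrt{\alpha\beta},\qquad
\left\{
\begin{aligned}
\alpha&=\mu-\nu=Z_1+2Z_2-Z_5,\\
\beta&=\mu+3\nu-4\lambda=-7Z_1-2Z_2+4Z_4-Z_5,\\
\gamma&=2\lambda+\alpha=5Z_1-Z_5.
\end{aligned}
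\right.
\]
The same formulas with $z=-5\pi/r$ describe $L\cap Q'$. Let $\alpha_0,\beta_0$ be the real numbers obtained by writing $\cot$ in place of $Z$. Their rounded values are as follows.
\[
\begin{array}{rl|rrrr|rr}
r&&\cot z&\cot2z&\cot4z&\cot5z&\alpha_0&\beta_0\\\hline
8&Q&2.414&1&0&-0.414&4.8&-18.5\\
&Q'&0.414&-1&0&-2.414&0.8&1.5\\\hline
12&Q&3.732&1.732&0.577&0.268&6.9&-27.5\\
&Q'&-0.268&1.732&0.577&-3.732&6.9&4.5\\\hline
24&Q&7.596&3.732&1.732&1.303&13.8&-55.0\\
&Q'&-1.303&-0.268&1.732&-7.596&5.8&24.2
\end{array}
\]
By \eqref{eq:est} we have $|\alpha-\alpha_0|<0.08$, $|\beta-\beta_0|<0.28$ and $|\im\gamma|<0.12$. Write $\sqrt{\alpha\beta}=a+ib$ with $a,b$ real.

For $Q$ we get $a^2-b^2=\re(\alpha\beta)<-4.6\cdot18+0.03<-81$, so $|b|>9$. Thus one of its two points has $\im 2m>8$ and the other has $\im2m<-8$.

For $Q'$ we get $a^2-b^2>0.6\cdot1-0.03>0$ and $|2ab|<7.1\cdot0.28+25\cdot0.08<4$, so $a\neq0$ and $|b|<2$. Thus its two points are distinct and satisfy $|\im2m|<3$. The four points are therefore distinct.
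\end{proof}

\begin{rem}
The error bounds serve only to treat every cubic. For $\im\tau$ large, Step~3 reduces to the signs in the table: $Q$ is close to a real ellipse and $Q'$ to a real hyperbola. Some choice of $P$ is necessary, since for $s=1$ the conics $g_\pm=0$ of Step~1 are tangent to each other.
\end{rem}

\section{Lattice bases and irreducibility}\label{sec:irr}

An arrangement of Theorem~\ref{thm1} is the union of $C$ and its tangents at the points of $S$. We first put $S$ in a normal form.

Write $C=\CC/\Lambda$ with a flex as origin. A \emph{frame} is a pair $(e_1,e_2)=(\omega_1/9,\omega_2/9)$ of points of $C$, where $(\omega_1,\omega_2)$ is a basis of $\Lambda$ with $\omega_2/\omega_1\in\mathfrak h$. The determinant with respect to a frame is an alternating form on $\pic^0(C)[9]$, independent of the frame and of the origin. The map $\Sl_2(\ZZ)\to\Sl_2(\ZZ/9)$ is surjective \cite[Lemma~1.38]{shimura}, so the frames are exactly the pairs of determinant $1$. In particular, every point of order $9$ is the first member of a frame.

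\begin{lem}\label{lem:normal}
For every arrangement of Theorem~\ref{thm1} there are a choice of origin and a frame such that $S=\Delta(e_1)\cup S'$, where $S'$ is given by the class as follows.
\[
\begin{array}{ccccc}
\mathrm{(1a)}&\mathrm{(1b)}&\mathrm{(1c)}&\mathrm{(2a)}&\mathrm{(2b)}\\\hline
\Delta(e_1+3e_2)&\Delta(-e_1)&\Delta(e_2)&\{0,3e_1\}&\{0,3e_2\}
\end{array}
\]
\end{lem}

\begin{proof}
Let $P$ be a vertex of $\mcL$ and, in part (1), let $P'$ be a vertex of $\mcL'$.

In case (1b), the point $-P-P'$ is a flex. With it as the origin, $P'=-P$. In case (2a), name the flexes so that $3P=T'-T$, and take $T$ as the origin. In both cases any frame with $e_1=P$ will do.

In the other cases choose $R\in C[9]$ as follows: $3R=P'-P$ in case (1a), $R=P'$ in case (1c), and $3R=T'$ with origin $T$ in case (2b). Then $3P$ and $3R$ generate $C[3]$, so $\det(P,R)\in(\ZZ/9)^*=\{\pm1,\pm2,\pm4\}$. Replacing $R$ by $-2R$ or $4R$ changes neither $3R$ nor $\Delta(R)$, so we may assume $\det(P,R)=\pm1$.

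If the determinant is $1$, then $(P,R)$ is the required frame. If it is $-1$, exchange the two triangles in cases (1a) and (1c), and the two flexes in case (2b). This replaces $(P,R)$ by $(P+3R,-R)$, $(R,P)$ and $(P-3R,-R)$ respectively, each of determinant $1$.
\end{proof}

\begin{prop}\label{prop:irr}
The realization space of each class of Theorem~\ref{thm1} is irreducible and connected.
\end{prop}

\begin{proof}
Fix a class. For $\tau\in\mathfrak h$, let $\mcC_\tau$ be the union of $C_\tau$ and its tangents at the points listed in Lemma~\ref{lem:normal} for the frame $(\pi/9,\pi\tau/9)$. Its equation depends holomorphically on $\tau$, and it satisfies the arithmetic condition of the class. By Lemma~\ref{lem:normal}, every member of the class is projectively equivalent to $\mcC_\tau$ for $\tau=\omega_2/\omega_1$. So the realization space is the image of the holomorphic map
\[
W\ni(A,\tau)\longmapsto A(\mcC_\tau),
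\]
where $W\subset\pgl_3(\CC)\times\mathfrak h$ is the locus on which $\mcC_\tau$ is transversal.

In part (1), $W$ is the whole product. In part (2), its complement is the analytic subset on which a side of $\mcL$ passes through $L\cap L'$, and this subset is proper by Proposition~\ref{prop:tri}. In both cases $W$ is a connected complex manifold, so its image is connected. If a product of two homogeneous polynomials vanishes on the image, then one factor vanishes on it by the identity theorem. Hence the image is irreducible.
\end{proof}

Theorem~\ref{thm1} follows from Propositions~\ref{prop:groups}, \ref{prop:tri} and~\ref{prop:irr}, and Theorem~\ref{thm2} from Propositions~\ref{prop:groups} and~\ref{prop:bigon}.

\end{document}
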